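\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lest}{\le_{\mathrm{st}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Stochastic ordering for steady-state diffusion approximations:\\ a short proof for the Erlang-A and Erlang-C models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Dai and Feng proved by Stein's method that the normalized stationary customer count of the Erlang-C model is within Wasserstein distance $205/\sqrt R$ of its diffusion approximation, for every stable system with offered load $R\ge1$. We give a short proof, with $5$ in place of $205$ and no lower bound on $R$. It places the customer count, in the usual stochastic order, between two explicit perturbations of the approximation, using only flow balance, convexity and the inequality $e^{t-1}\ge t$. The same comparison gives the Kolmogorov bounds and covers the Erlang-A model, where the Wasserstein constant no longer depends on the abandonment rate.
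\end{abstract}

\section{Introduction}

In \cite{BDF}, Braverman, Dai and Feng bounded the error of the steady-state diffusion approximation for the $M/M/n$ (Erlang-C) and $M/M/n+M$ (Erlang-A) queues. Their main theorem is a Wasserstein bound for the Erlang-C system that holds with a single constant under every load condition. Its proof solves a Poisson equation, estimates three derivatives of the solution, and pairs these estimates with moment bounds for the queue so that the factors that blow up in heavy traffic cancel.

This paper gives a proof that needs none of those steps. We show that the customer count is stochastically between two random variables built from its approximation. Their expected difference is at most five customers, and the theorem follows.

Each system has $n\ge1$ servers, Poisson arrivals at rate $\lambda>0$, and exponential service at rate $\mu>0$. A waiting customer abandons at rate $\alpha$, with $\alpha>0$ in the Erlang-A system and $\alpha=0$ in the Erlang-C system. The customer count is a birth-death process with birth rate $\lambda$ and death rate $d(k)$ in state $k$, where
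\begin{equation}\label{eq:d}
d(x)=\mu(x\wedge n)+\alpha(x-n)^+ .
\end{equation}
We use this formula for all real $x$, including negative ones. Write $R=\lambda/\mu$ for the offered load. When $\alpha=0$ we always assume $R<n$, so a stationary distribution exists in both systems. Let $X(\infty)$ have this distribution.

For the Erlang-C system, put $\tilde X(\infty)=(X(\infty)-R)/\sqrt R$ and $\zeta=(R-n)/\sqrt R$. The diffusion approximation $Y(\infty)$ has density proportional to
\[
\exp\Big(\frac1\mu\int_0^y b(u)\,du\Big),\qquad\text{where}\quad b(y)=\mu\big[(y+\zeta)^--\zeta^-\big].
\]

\begin{theorem}\label{thm:CW}
Every Erlang-C system with $0<R<n$ satisfies
\[
d_W\big(\tilde X(\infty),Y(\infty)\big)=\sup_{h\in\mathrm{Lip}(1)}\big|\E h(\tilde X(\infty))-\E h(Y(\infty))\big|\le\frac5{\sqrt R},
\]
where $\mathrm{Lip}(1)$ is the set of $1$-Lipschitz functions $h:\R\to\R$.
\end{theorem}

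We make three comments. First, this contains Theorem~1 of \cite{BDF}, which has the constant $205$ and assumes $R\ge1$. Second, the proof uses no estimate from earlier work. It does not distinguish between load regimes, or between states above and below $n$, because it relies on the monotonicity of $d$ and not on its piecewise linear form. Third, it does rely on the birth-death structure. The framework of \cite{BDF} is also meant for multidimensional models, and we make no claim about those.

\subsection{Related Literature}

Universal error bounds for the Erlang-A system were first obtained by Gurvich, Huang and Mandelbaum \cite{GHM}, who coupled excursions of the queue and the diffusion. The generator approach to such bounds was developed in \cite{Gurvich,BD} and applied to the present models in \cite{BDF,Thesis}. Later work treats higher-order approximations \cite{BDFang}, the Poisson equation of the Markov chain itself \cite{Prelimit}, and Wasserstein-$p$ bounds for overloaded queues with abandonment \cite{WM}. Series expansions of the Erlang-C delay probability are derived in \cite{JLZ}.

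The closest alternative treatment of Theorem~\ref{thm:CW} that we know is by Germain and Swan \cite{GS}. They compare a discrete and a continuous Stein operator, apply the result to the Erlang-C system, and report sharper constants than earlier work. Their bound is stated in terms of derivatives of the solution to the Stein equation, and these must still be estimated for the Erlang-C drift. No such equation appears below.

Our tools are classical. Lemma~\ref{lem:lr} is the fact that likelihood ratio order implies stochastic order \cite[Section~1.C]{SS}. Stochastic orders have been used to bound probability metrics, in combination with Stein's method, in \cite{DLU,LRS}. Lemma~\ref{lem:moment} is the one-dimensional case of a known entropy bound for log-concave densities \cite{BM,FMW}. We include proofs of both lemmas. The variable $\Gamma$ in \eqref{eq:Gamma} is, on a logarithmic scale, the auxiliary variable of slice sampling \cite{Neal}.

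The key step, Proposition~\ref{prop:order}, has the shape of Tusn\'ady's inequality for the binomial distribution \cite{BrM,CP}: the error is a constant on one side and a constant plus a potential on the other. We are not aware of an earlier statement of it for birth-death processes.

\subsection{Notation}

We write $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, $a^+=a\vee0$ and $a^-=(-a)^+$. The relation $A\lest B$ means that $\Prob(A>a)\le\Prob(B>a)$ for every $a\in\R$. For integrable $A$ and $B$, the Wasserstein and Kolmogorov distances have the standard representations
\begin{equation}\label{eq:metrics}
d_W(A,B)=\int_\R\big|\Prob(A>a)-\Prob(B>a)\big|\,da,\qquad
d_K(A,B)=\sup_{a\in\R}\big|\Prob(A>a)-\Prob(B>a)\big|.
\end{equation}

Section~\ref{sec:results} states the remaining results, and Section~\ref{sec:framework} establishes the stochastic comparison. The Wasserstein bounds are deduced in Section~\ref{sec:W}, the Kolmogorov bounds in Section~\ref{sec:K}, and a bound for higher moments in Section~\ref{sec:ext}. The two lemmas are proved in the appendix.

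\section{Main results}\label{sec:results}

The following definitions are those of \cite{BDF}, and for $\alpha=0$ they reduce to the ones above. Let $x(\infty)$ be the unique solution of $d(x)=\lambda$, which equals $R$ when $R<n$. Set
\[
\delta=1/\sqrt R,\qquad \zeta=\delta\big(x(\infty)-n\big),\qquad \tilde X(\infty)=\delta\big(X(\infty)-x(\infty)\big),
\]
and let $Y(\infty)$ have the density
\begin{equation}\label{eq:nu}
\nu(y)=\kappa\exp\Big(\frac1\mu\int_0^yb(u)\,du\Big),\qquad
b(y)=\mu\big[(y+\zeta)^--\zeta^-\big]-\alpha\big[(y+\zeta)^+-\zeta^+\big],
\end{equation}
with $\kappa$ the normalizing constant.

\begin{theorem}\label{thm:AW}
Every Erlang-A system satisfies $d_W\big(\tilde X(\infty),Y(\infty)\big)\le5\delta$.
\end{theorem}

\begin{theorem}\label{thm:CK}
Every Erlang-C system with $0<R<n$ satisfies $d_K\big(\tilde X(\infty),Y(\infty)\big)\le\sqrt{2/\pi}\,\delta$.
\end{theorem}

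\begin{theorem}\label{thm:AK}
Every Erlang-A system satisfies $d_K\big(\tilde X(\infty),Y(\infty)\big)\le\sqrt{2/\pi}\,\sqrt{1\vee(\alpha/\mu)}\;\delta$.
\end{theorem}

These imply Theorems~2--4 of \cite{BDF}. There $R\ge1$ is assumed, the Erlang-C constant is $188$, and the Erlang-A constants are unspecified increasing functions of $\alpha/\mu$. The authors of \cite{BDF} report that they could not remove the dependence on $\alpha/\mu$. Theorem~\ref{thm:AW} removes it for the Wasserstein metric, and Remark~\ref{rem:K} shows that it cannot be removed for the Kolmogorov metric.

\section{The Stochastic Ordering Framework}\label{sec:framework}

This section applies to both systems, and we work in units of customers. Informally, if $r=d/\lambda$, then the logarithm of the stationary probabilities has slope $-\log r$, while that of the approximating density has slope $-(r-1)$. Since
\[
1-1/r\;\le\;\log r\;\le\;r-1 ,
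\]
the approximation is already a stochastic lower bound, up to a shift. To get an upper bound, we move each point to the right by its potential, which turns $r-1$ into $1-1/r$.

\subsection{The Potential of the Diffusion Model}

Define
\[
r(x)=\frac{d(x)}\lambda,\qquad V(x)=\int_{x(\infty)}^x\big(r(u)-1\big)\,du,\qquad x\in\R .
\]
The function $r$ is continuous and nondecreasing, has the sign of $x$, equals $1$ at $x(\infty)$, and exceeds $1$ for large $x$. Hence $V$ is convex, $V\ge V(x(\infty))=0$, and $V$ grows at least linearly at $\pm\infty$.

The probabilities $\pi_k=\Prob(X(\infty)=k)$, $k\ge0$, are positive and satisfy the flow balance equations
\begin{equation}\label{eq:balance}
\pi_{k-1}=r(k)\,\pi_k,\qquad k\ge1 .
\end{equation}

Let $W=x(\infty)+Y(\infty)/\delta$ be the unscaled approximation. Comparing \eqref{eq:d} with \eqref{eq:nu} gives $b\big(\delta(x-x(\infty))\big)=\delta\big(\lambda-d(x)\big)$ for all real $x$. Since $\delta^2/\mu=1/\lambda$, a change of variables shows that $W$ has density
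\[
p(x)=c\,e^{-V(x)},\qquad c=\kappa\delta .
\]
Finally, let $\xi$ be a mean-one exponential random variable independent of $W$, and put
\begin{equation}\label{eq:Gamma}
\Gamma=V(W)+\xi\ge0 .
\end{equation}

\subsection{Comparing Likelihood Ratios}

By \eqref{eq:balance}, a density can be compared with $X(\infty)$ by looking at how it changes over one unit step.

\begin{lemma}\label{lem:lr}
Let $Z$ be a random variable with density $q$.
\begin{enumerate}
\item[(a)] If $r(k)\,q(z+1)\le q(z)$ for all integers $k\ge1$ and all $z\in[k-1,k)$, then $\lfloor Z\rfloor\lest X(\infty)$.
\item[(b)] If $Z\ge0$ and $r(k)\,q(z+1)\ge q(z)$ for all such $k$ and $z$, then $X(\infty)\lest\lfloor Z\rfloor$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:lr}. We apply each part once.

\begin{proposition}\label{prop:order}
In both systems,
\[
W-2\;\lest\;X(\infty)\;\lest\;W+\Gamma+1 .
\]
\end{proposition}

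\begin{proof}
\emph{Lower bound.} Take $Z=W-1$, whose density is $q(z)=p(z+1)$. For $k\ge1$ and $z\ge k-1$, monotonicity of $r$ gives
\[
\frac{q(z)}{q(z+1)}=\exp\Big(\int_{z+1}^{z+2}\big(r(u)-1\big)\,du\Big)\ge e^{r(k)-1}\ge r(k).
\]
By Lemma~\ref{lem:lr}(a), $W-2\le\lfloor Z\rfloor\lest X(\infty)$.

\emph{Upper bound.} Let $S(x)=x+V(x)+1$, and take $Z=S(W)+\xi=W+\Gamma+1$. Since $S'=r$, the function $S$ is convex and is minimized at $0$. In particular $Z\ge S(0)>0$. The density of $Z$ is
\begin{equation}\label{eq:q}
q(z)=\int_{\{x:\,S(x)<z\}}p(x)\,e^{S(x)-z}\,dx=c\,e^{1-z}\int_{\{x:\,S(x)<z\}}e^x\,dx .
\end{equation}
Fix $k\ge1$ and $z<k$, and put $t=1/r(k)$. We claim that
\begin{equation}\label{eq:shift}
S(x)<z\quad\Longrightarrow\quad S(x+t)<z+1 .
\end{equation}
Indeed, if $S(x)<z$, then the tangent line to $S$ at $k$ gives
\[
k>S(x)\ge S(k)+r(k)(x-k)\ge k+1+r(k)(x-k),
\]
so $x+t<k$. Therefore $S'\le r(k)$ on $[x,x+t]$, and $S(x+t)\le S(x)+1$. This proves \eqref{eq:shift}.

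By \eqref{eq:shift}, the set $\{S<z+1\}$ contains the translate of $\{S<z\}$ by $t$. Thus \eqref{eq:q} yields
\[
q(z+1)\ge e^{t-1}q(z)\ge t\,q(z)=q(z)/r(k).
\]
By Lemma~\ref{lem:lr}(b), $X(\infty)\lest\lfloor Z\rfloor\le Z$.
\end{proof}

\subsection{A Moment Bound}

Only one expectation has to be estimated, and it does not involve the queue. The following lemma is proved in Appendix~\ref{app:moment}.

\begin{lemma}\label{lem:moment}
In both systems, $\E V(W)\le1$, and hence $\E\Gamma\le2$.
\end{lemma}

\section{Proof of Theorems~\ref{thm:CW} and \ref{thm:AW}}\label{sec:W}

\begin{proof}
Proposition~\ref{prop:order} says that for every $a\in\R$,
\begin{equation}\label{eq:cdf}
-\Prob(W-2\le a<W)\;\le\;\Prob(X(\infty)>a)-\Prob(W>a)\;\le\;\Prob(W\le a<W+\Gamma+1).
\end{equation}
As functions of $a$, the two outer probabilities have integrals $2$ and $\E\Gamma+1$. By \eqref{eq:metrics} and Lemma~\ref{lem:moment},
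\[
d_W\big(X(\infty),W\big)\le\E\Gamma+3\le5 .
\]
The map $x\mapsto\delta(x-x(\infty))$ sends $X(\infty)$ to $\tilde X(\infty)$ and $W$ to $Y(\infty)$, and it multiplies $d_W$ by $\delta$. Both theorems follow.
\end{proof}

\begin{remark}
The proof of $d_W(X(\infty),W)\le5$ used only the properties of $r$ listed at the start of Section~\ref{sec:framework}. It therefore applies to any birth-death process with constant birth rate whose ratio of death rate to birth rate is extended to $\R$ with those properties.
\end{remark}

\section{The Kolmogorov Metric}\label{sec:K}

Here we bound the two outer terms of \eqref{eq:cdf} uniformly in $a$ instead of integrating them.

\begin{proof}[Proof of Theorems~\ref{thm:CK} and \ref{thm:AK}]
Since $p\le c$, we have $\Prob(W-2\le a<W)\le2c$. The pair $(W,\Gamma)$ has joint density
\[
p(x)\,e^{V(x)-s}\,1\big(s>V(x)\big)\le c\,e^{-s}\,1(s>0).
\]
For fixed $s$, the condition $x\le a<x+s+1$ confines $x$ to an interval of length $s+1$. Hence
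\[
\Prob(W\le a<W+\Gamma+1)\le c\int_0^\infty(s+1)e^{-s}\,ds=2c .
\]
Centering and scaling do not change $d_K$, so \eqref{eq:cdf} gives $d_K(\tilde X(\infty),Y(\infty))\le2c=2\kappa\delta$.

Put $L=1\vee(\alpha/\mu)$. By \eqref{eq:nu}, $|b(y)|\le\mu L|y|$, so $\nu(y)\ge\kappa e^{-Ly^2/2}$. Integrating gives $\kappa\le\sqrt{L/(2\pi)}$, which proves both theorems.
\end{proof}

\begin{remark}\label{rem:K}
No bound $d_K\le C\delta$ with an absolute constant $C$ holds for the Erlang-A system. Take $n=1$ and fix $\lambda,\mu$ with $R\ge1$. By \eqref{eq:balance}, $\pi_1=R\pi_0$ and $\pi_k\le(\lambda/\alpha)^{k-1}$ for $k\ge2$. Thus $\pi_1\to R/(1+R)\ge1/2$ as $\alpha\to\infty$. Since $Y(\infty)$ has no atoms, $d_K\ge\pi_1/2$. So $\liminf_{\alpha\to\infty}d_K\ge1/4$, however small $\delta$ is.
\end{remark}

\section{Extension: Higher Moments}\label{sec:ext}

Proposition~\ref{prop:order} also gives the following result, which is stated without proof as Theorem~5 of \cite{BDF}.

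\begin{theorem}\label{thm:moments}
For each integer $m\ge1$ there is a constant $C(m)$ such that every Erlang-C system with $1\le R<n$ satisfies
\[
\big|\E(\tilde X(\infty))^m-\E(Y(\infty))^m\big|\le C(m)\big(1+1/|\zeta|^{m-1}\big)\delta .
\]
\end{theorem}

\begin{proof}
Write $Y=Y(\infty)=\delta(W-x(\infty))$. The function $y^m$ is the sum or the difference of the nondecreasing functions $(y^+)^m$ and $-(y^-)^m$. Let $h$ be either of these. By Proposition~\ref{prop:order}, both $\E h(\tilde X(\infty))$ and $\E h(Y)$ lie between $\E h(Y-2\delta)$ and $\E h(Y+\delta(\Gamma+1))$. Since $\delta\le1$,
\begin{equation}\label{eq:hm}
\big|\E h(\tilde X(\infty))-\E h(Y)\big|\le m\delta\,\E\Big[(\Gamma+3)\big(|Y|+\Gamma+2\big)^{m-1}\Big].
\end{equation}
By \eqref{eq:nu}, $V(W)=Y^2/2$ when $Y\le|\zeta|$, and $V(W)\ge|\zeta|Y/2$ otherwise. Therefore
\[
|Y|\le\sqrt{2\Gamma}+2\Gamma/|\zeta|\le1+\Gamma+2\Gamma/|\zeta|,
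\]
and the right side of \eqref{eq:hm} is at most $m\delta\,(2+2/|\zeta|)^{m-1}\,\E(\Gamma+3)^m$.

It remains to bound the last expectation in terms of $m$ alone. By convexity, $V\big((x+x(\infty))/2\big)\le V(x)/2$, so
\[
\E e^{V(W)/2}=c\int_\R e^{-V(x)/2}\,dx\le\int_\R p\Big(\frac{x+x(\infty)}2\Big)\,dx=2 .
\]
Since $\E e^{\xi/2}=2$, we get $\E e^{\Gamma/2}\le4$, which bounds every moment of $\Gamma$.
\end{proof}

\appendix
\section{Proofs of the Lemmas}

\subsection{Proof of Lemma~\ref{lem:lr}}\label{app:lr}

\begin{proof}
Let $q_k=\Prob(\lfloor Z\rfloor=k)$ for $k\in\Z$, and put $\pi_k=0$ for $k<0$. In case (a), integrating the hypothesis over $[k-1,k)$ gives $r(k)q_k\le q_{k-1}$ for $k\ge1$. By \eqref{eq:balance}, the ratio $q_k/\pi_k$ is then nonincreasing on $k\ge0$. Also $q_k\ge\pi_k$ for $k<0$. So $q_k-\pi_k$ is nonnegative up to some index and nonpositive after it. Its sum over $\Z$ is zero, so every partial sum $\sum_{k\le j}(q_k-\pi_k)$ is nonnegative. This says that $\lfloor Z\rfloor\lest X(\infty)$.

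In case (b), $q_k=\pi_k=0$ for $k<0$, and the same argument applies with the inequalities reversed.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

\begin{proof}
Since $V$ is convex and vanishes at $x(\infty)$, we have $V(x)\le(x-x(\infty))V'(x)$. Using $p'=-V'p$ and integrating by parts,
\[
\E V(W)\le-\int_\R\big(x-x(\infty)\big)p'(x)\,dx=\int_\R p(x)\,dx=1 .
\]
The boundary terms vanish because $p$ decays at least exponentially.
\end{proof}

\end{document}
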